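# The Hirasawa–Murasugi factorization for all two-bridge knots, and what remains of it for arbitrary knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirasawa and Murasugi conjectured that the dihedral twisted Alexander polynomial of a knot factors as $f(t)f(-t)$, with $f$ an integer polynomial prescribed modulo $p$. The conjecture was known for special families of two-bridge knots and known to fail for knots in general. We prove it for every two-bridge knot, with a closed formula for $f$. We extend the factorization to periodic knots and to metacyclic and other metabelian groups. Finally, we determine exactly which algebraic numbers occur as roots of odd multiplicity for arbitrary knots.

## 1. Introduction

Let $K\subset S^3$ be an oriented knot with group $G$ and Alexander polynomial $\Delta_K$. For odd $N=2n+1\ge3$, let
$$D_N=\langle a,r\mid a^N=r^2=1,\ rar=a^{-1}\rangle,$$
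and let $\rho:G\to D_N$ be an epimorphism. For an $N$-th root of unity $\zeta\ne1$, put
$$\tau_\zeta(a)=\begin{pmatrix}\zeta&0\\0&\zeta^{-1}\end{pmatrix},\qquad \tau_\zeta(r)=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Let $\Delta_\zeta(t)$ be the twisted Alexander polynomial of $\tau_\zeta\circ\rho$. The permutation representation of $D_N$ of degree $N$ then has twisted polynomial
$$\frac{\Delta_K(t)}{1-t}\,D(t),\qquad D(t)=\prod_{j=1}^n\Delta_{\zeta_N^j}(t),\qquad \zeta_N=e^{2\pi i/N}.$$
The polynomial $D$ is called $D_{\tau,K}$ in [HM1]. We write $\doteq$ for equality up to $\pm t^k$.

**Conjecture B** ([HM1]). If $N=p$ is prime, there is $f\in\mathbb Z[t^{\pm1}]$ with
$$D(t)\doteq f(t)f(-t)\qquad\text{and}\qquad f(t)\equiv\Big(\frac{\Delta_K(t)}{1+t}\Big)^n\pmod p .$$

### Previous results

- Hirasawa and Murasugi [HM1, Theorem 2.2] proved the factorization for the class $H(p)$ of two-bridge knots whose groups map onto $\mathbb Z/2*\mathbb Z/p$; see also [HM2]. For other two-bridge knots they proved it only modulo $p$.
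- Hoste and Shanahan [HS] proved the conjecture for two-bridge torus knots, genus one two-bridge knots and several other infinite two-bridge families. They proved its *strong form*, in which the same $f$ satisfies both conditions.
- Boden and Friedl [BF] proved, for all knots, the factorization modulo $p$ and the factorization with complex coefficients. They showed that the integral factorization fails for $10_{164}$. They left the two-bridge case open, remarking that it is "entirely conceivable" that it holds.
- For the metacyclic groups $G(m,p|k)=\mathbb Z/p\rtimes\mathbb Z/m$, the analogue of $D$ is an integer polynomial in $t^m$ [BF]. This was Conjecture A of [HM1].

To my knowledge these are the best results to date.

### New results

Write a two-bridge knot as $K(\beta/\alpha)$, with $\alpha,\beta$ odd and coprime and $0<\beta<2\alpha$. Its group has two standard meridional generators $x,y$ (see §3). It maps onto $D_N$ exactly when $N\mid\alpha$. Up to an automorphism of $D_N$, which does not change $D$, the map is
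$$\rho(x)=ar,\qquad\rho(y)=a^{-1}r.$$
Define
$$e_k=(-1)^{\lfloor(2k-1)\beta/(2\alpha)\rfloor},\qquad \sigma_k=e_1+\dots+e_k,$$
$$P(t,z)=1+(-t)^{\sigma_\alpha}+\sum_{k=1}^{\alpha-1}(z^k+z^{-k})(-t)^{\sigma_k}.$$

**Theorem 1.** *Let $K=K(\beta/\alpha)$ be any two-bridge knot, and let $N=2n+1\ge3$ be any divisor of $\alpha$.*

(a) *For every $N$-th root of unity $\zeta\neq1$,*
$$\Delta_\zeta(t)\doteq f_\zeta(t)f_\zeta(-t),\qquad\text{where}\quad f_\zeta(t)=\frac{P(t,\zeta)}{1-t^2}\in\mathbb Z[\zeta+\zeta^{-1}][t^{\pm1}].$$

(b) *The product $f=\prod_{j=1}^nf_{\zeta_N^j}$ lies in $\mathbb Z[t^{\pm1}]$, and $D(t)\doteq f(t)f(-t)$.*

(c) *The polynomial $P(t,1)/(1-t)$ represents $\Delta_K$. If $N$ is a power of a prime $p$, then with this representative $f\equiv(\Delta_K/(1+t))^n\pmod p$.*

*In particular, Conjecture B holds in its strong form for all two-bridge knots.*

The factorization is caused by a symmetry, and it holds much more generally. Let $M=A\rtimes C$, where $A\ne0$ is a finite abelian group and $C$ is a cyclic group of order $m\ge2$ acting freely on $A\setminus\{0\}$. Examples are $D_N$, $G(m,p|k)$ and the alternating group $A_4$.

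The group $M$ permutes $A$ by affine maps. Let $V\subset\mathbb Z[A]$ be the sublattice with coefficient sum zero. For an epimorphism $\rho:G\to M$, the permutation representation has twisted polynomial $\frac{\Delta_K(t)}{1-t}\Delta_V(t)$. When $M=D_N$, we have $\Delta_V\doteq D$.

A knot has *period* $q$ if it is invariant under a rotation $h$ of $S^3$ of order $q$ whose axis misses it. We write $\bar K$ for the quotient knot. We base $G$ on the axis, so that $h$ induces an automorphism $h_*$ of $G$.

**Theorem 2.** *Let $K$ have period $q\ge2$, and let $\rho:G\to M$ be an epimorphism.*

(a) *Suppose that $\rho\circ h_*=w\rho w^{-1}$ for some $w\in M\setminus A$ of order $q$. Then $q\mid m$, and there is $g\in\mathbb Z[t^{\pm1}]$ with*
$$\Delta_V(t)\doteq\prod_{\omega^q=1}g(\omega\,t^{m/q}).$$

(b) *Let $\kappa\in C$ be the image of a meridian. The hypothesis of* (a) *holds if $q=2$, $m$ is even and $\Delta_{\bar K}(\kappa)$ acts invertibly on $A$.*

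(c) *If $q=2$, $M=D_N$ and $\gcd(N,\Delta_{\bar K}(-1))=1$, then $D(t)\doteq f(t)f(-t)$ with $f\in\mathbb Z[t^{\pm1}]$. If moreover $N$ is a power of a prime $p$, one can take*
$$f(t)\equiv\Big(\frac{\Delta_K(t)}{1+t}\cdot\frac{\Delta_{\bar K}(-t)}{\Delta_{\bar K}(t)}\Big)^n\pmod p .$$

So the strong form of Conjecture B holds for every knot of period 2 with $\Delta_{\bar K}=1$. The coprimality condition in (c) cannot be dropped for any $p$ (Proposition 7).

Every two-bridge knot has a classical period 2 symmetry that exchanges the bridges and has unknotted quotient. Theorem 2 therefore sharpens Conjecture A as well.

**Corollary 3.** *For every two-bridge knot and every epimorphism onto a group $M$ as above with $m$ even, $\Delta_V(t)\doteq g(t^{m/2})\,g(-t^{m/2})$ for some $g\in\mathbb Z[t^{\pm1}]$.*

Our last result concerns arbitrary knots. Fix an odd prime $p$, and put
$$\zeta=e^{2\pi i/p},\qquad F=\mathbb Q(\zeta+\zeta^{-1}),\qquad d=-(\zeta-\zeta^{-1})^2=4\sin^2(2\pi/p).$$
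For any knot and any epimorphism onto $D_p$, we have $\Delta_\zeta(t)\doteq\delta(t^2)$ with $0\ne\delta\in F[s^{\pm1}]$ (see §6.1).

A factorization $\Delta_\zeta\doteq f(t)f(-t)$ over $F$ forces each root $z$ of $\delta$ of odd multiplicity to be a square in $F(z)$. Indeed, otherwise $\pm\sqrt z$ are conjugate over $F$ and have equal multiplicities in $f$. The following is the exact replacement for this condition.

**Theorem 4.** *For a nonzero algebraic number $z$, the following are equivalent.*

(i) *For some knot and some epimorphism onto $D_p$, the number $z$ is a root of $\delta$ of odd multiplicity.*

(ii) *$z=\xi^2+d\eta^2$ for some $\xi,\eta\in F(z)$.*

For example, when $p=3$ the numbers $3$ and $7$ occur, while $2$ and $5$ never do. Theorem 4 also improves the complex factorization of [BF].

**Corollary 5.** *For every knot and every epimorphism onto $D_p$, we have $D(t)\doteq f(t)f(-t)$ with $f\in\mathbb R[t^{\pm1}]$.*

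## 2. Standard facts

Let $X$ be the exterior of $K$, and let $\deg:G\to\mathbb Z$ be the abelianization. For a matrix representation $\varrho$ on a module $W$ of row vectors, put $\Phi(g)=\Phi_W(g)=t^{\deg g}\varrho(g)$, and extend $\Phi$ linearly to the group ring.

Take a Wirtinger presentation of $G$, or the standard one-relator presentation of a two-bridge or torus knot. Let $J$ be its Fox Jacobian with the column of one generator $y$ deleted. Wada's twisted Alexander polynomial [Wa] is
$$\Delta_W(t)=\frac{\det\Phi(J)}{\det(1-\Phi(y))}.$$
When $\det\varrho(G)\subset\{\pm1\}$, it is well defined up to $\pm t^k$. It is multiplicative under direct sums, and it equals $\Delta_K/(1-t)$ for the trivial representation. We use two further facts.

**(F1)** [Ki] $\Delta_W$ is the Reidemeister torsion of $X$ with coefficients in $\Phi$. The torsion is taken to be $0$ if the complex is not acyclic over $\mathbb C(t)$.

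**(F2)** [KL] Suppose $\Delta_W\neq0$, and take homology with coefficients in $W\otimes\mathbb C[t^{\pm1}]$. Then $H_2(X)=0$, and $\Delta_W=\operatorname{ord}H_1(X)/\operatorname{ord}H_0(X)$ up to a unit of $\mathbb C[t^{\pm1}]$.

For $V$ and for $\tau_\zeta$ we have $H_0(X)=0$. This is because $[G,G]=\ker(\deg)$ maps onto $[M,M]=A$, and these complex representations have no $A$-coinvariants.

## 3. Two-bridge knots

The standard presentation of the group of $K(\beta/\alpha)$, used in [HM1] and [HS], is
$$G=\langle x,y\mid R\rangle,\qquad R=WxW^{-1}y^{-1},\qquad W=x^{\epsilon_1}y^{\epsilon_2}\cdots y^{\epsilon_{\alpha-1}},\qquad \epsilon_i=(-1)^{\lfloor i\beta/\alpha\rfloor}.$$
We first permute $R$ cyclically so that the symmetry of the knot becomes visible.

**Lemma 6.** *Let $U=x^{e_1}y^{e_2}\cdots x^{e_\alpha}$, and let $U'$ be obtained from $U$ by exchanging $x$ and $y$. Then $R$ is conjugate in the free group to $(UU'^{-1})^{\pm1}$.*

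*Proof.* For real $u$, put $\chi(u)=(-1)^{\lfloor u/\alpha\rfloor}$. This function has period $2\alpha$, and $\chi(-u)=-\chi(u)$ for $u\notin\alpha\mathbb Z$. Put $\eta_i=\chi(i\beta-\frac12)$. Let $x_i=x$ for odd $i$, and $x_i=y$ for even $i$.

For $0<i<\alpha$ we have $\eta_i=\epsilon_i$ and $\eta_{2\alpha-i}=-\epsilon_i$. Since $\beta$ is odd, $\eta_\alpha=1$ and $\eta_{2\alpha}=-1$. Hence
$$R=\prod_{i=1}^{2\alpha}x_i^{\eta_i},$$
and the sequence $x_i^{\eta_i}$ has period $2\alpha$.

Choose an integer $c$ with $c\beta\equiv(1-\beta)/2\pmod{2\alpha}$. Then $\eta_{c+k}=\chi((k-\frac12)\beta)=e_k$ for all $k$. So $R$ is a cyclic permutation of $\prod_{k=1}^{2\alpha}x_{c+k}^{e_k}$.

Now $e_{2\alpha+1-k}=-e_k$, and the indices $k$ and $2\alpha+1-k$ have opposite parity. The last product is therefore $UU'^{-1}$ if $c$ is even, and $U'U^{-1}$ if $c$ is odd. ∎

An epimorphism onto $D_N$ sends $x,y$ to two reflections whose product has order $N$. Such a pair is unique up to automorphism. For it, the relation $U=U'$ reads $\rho(xy)^\alpha=1$. This justifies the description of $\rho$ in §1.

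**Proof of Theorem 1.** By Lemma 6 we may use the relator $UU'^{-1}$. Its derivative with respect to $x$, evaluated in $\mathbb ZG$, is $J=\partial U/\partial x-\partial U'/\partial x$.

Let $U_k$ and $U'_k$ be the initial subwords of length $k$. Since $(\partial x^e/\partial x)(x-1)=x^e-1$, the product rule gives
$$\frac{\partial U}{\partial x}(x-1)=\sum_{k\text{ odd}}(U_k-U_{k-1}),\qquad \frac{\partial U'}{\partial x}(x-1)=\sum_{k\text{ even}}(U'_k-U'_{k-1}),$$
where $1\le k\le\alpha$. Subtracting, we obtain
$$J\,(1-x)=1-U+\sum_{k=1}^{\alpha-1}(-1)^k(U_k+U_k').\tag{1}$$

Since $\rho(x)=ar$ and $\rho(y)=a^{-1}r$ are involutions, we have
$$\rho(U_k)=a^kr^k,\qquad\rho(U_k')=a^{-k}r^k.$$
Both words have degree $\sigma_k$, and $\sigma_k\equiv k\pmod2$. Put $S=t\,\tau_\zeta(r)$. Then
$$(-1)^k\,\Phi(U_k+U_k')=(\zeta^k+\zeta^{-k})(-S)^{\sigma_k},\qquad -\Phi(U)=(-S)^{\sigma_\alpha},$$
where the second equality uses $a^\alpha=1$. So (1) becomes
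$$\Phi(J)\,(1-\Phi(x))=P(S,\zeta).$$
The eigenvalues of $S$ are $t$ and $-t$. Also $\det(1-\Phi(x))=\det(1-\Phi(y))=1-t^2$. Taking determinants gives
$$\Delta_\zeta(t)\doteq\frac{P(t,\zeta)\,P(-t,\zeta)}{(1-t^2)^2}=f_\zeta(t)f_\zeta(-t).$$

It remains for (a) to check that $1-t^2$ divides $P(t,\zeta)$. We have
$$P(-1,\zeta)=\sum_{k=0}^{\alpha-1}(\zeta^k+\zeta^{-k})=0,\qquad P(1,\zeta)=\sum_{k=1}^{\alpha-1}(-1)^k(\zeta^k+\zeta^{-k})=0.$$
In the second sum, the terms $k$ and $\alpha-k$ cancel. Since $t^2-1$ is monic, the quotient has coefficients in $\mathbb Z[\zeta+\zeta^{-1}]$. This proves (a).

Since $f_\zeta=f_{\zeta^{-1}}$, the Galois group of $\mathbb Q(\zeta_N)$ permutes the factors of $f$. The coefficients of $f$ are thus both rational numbers and algebraic integers. This proves (b).

Abelianizing (1) gives $\Delta_K(t)(1-t)=P(t,1)$. If $N$ is a power of $p$, then $\mathbb Z[\zeta_N]/(1-\zeta_N)=\mathbb F_p$. Reducing to this field gives
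$$(1-t^2)^nf(t)\equiv P(t,1)^n=(1-t)^n\Delta_K(t)^n.$$
This proves (c). ∎

**Examples.** For $K(5/27)$ and $N=3$, the formula gives
$$P(t,\zeta)=t^5-3t^3-2t^2+2t+3-t^{-2},\qquad f\doteq(1+t)(1-t-t^2-t^3+t^4),$$
in agreement with [HM1, §9].

For $K(5/13)$ and $N=13$, it gives $f_\zeta=(1+t)(1-(1+\theta)t+t^2)$, where $\theta=\zeta+\zeta^{-1}+\zeta^5+\zeta^{-5}$. Hence $f=(1+t)^6(1-2t+t^3-2t^5+t^6)^2$, in agreement with [HS, §2].

## 4. Periodic knots

We decompose the chain complex according to the characters of $\langle h\rangle$. This idea goes back to Murasugi [Mu]. Hillman, Livingston and Naik [HLN] used it for representations pulled back from $\bar K$. In our situation $h$ acts nontrivially on the representation. The new point is that the factors then differ only by rescaling $t$.

### 4.1. A product formula

Choose the exterior $X$ to be $h$-invariant, and let $Z\subset X$ be an invariant tubular neighbourhood of the axis. Let $b\in G$ be the class of the axis. Its degree is the linking number of the axis with $K$. This is prime to $q$ because $K$ is connected, so it is nonzero.

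The group $\hat G=G\rtimes\langle h\rangle$ acts on the universal cover $\tilde X$. The element $h$ commutes with $b$, and $\hat G/\langle\!\langle h\rangle\!\rangle$ is the group of $\bar K$. Extend $\deg$ to $\hat G$ by $\deg h=0$.

The manifold $(X\setminus\operatorname{int}Z)/h$ is connected and has two boundary tori. It is therefore built from a collar of $\partial Z/h$ using only 1-handles and 2-handles. Its Euler characteristic is zero, so there is the same number $k$ of each.

Lift these handles to $\tilde X$, and let $\tilde Z$ be the preimage of $Z$. The relative chain complex $C_*(\tilde X,\tilde Z)$ becomes
$$(\mathbb Z\hat G)^k\xrightarrow{\ B\ }(\mathbb Z\hat G)^k$$
in degrees 2 and 1, for some square matrix $B$.

For a representation $W$ of $\hat G$, let $W^h$ be the part fixed by $h$, and define
$$\mathcal T_W(t)=\frac{\det\Phi_W(B)}{\det\big(1-\Phi_W(b)\mid W^h\big)}.$$
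With $B$ fixed, this rational function has no indeterminacy and depends only on the isomorphism class of $W$. Directly from the definition,
$$\mathcal T_{W\otimes\xi^{\deg}}(t)=\mathcal T_W(\xi t)\qquad(\xi\in\mathbb C^*).\tag{2}$$

Let $\varepsilon$ be a character of $\hat G$ of order $q$ that is trivial on $G$. For integral representations $W$ of $\hat G$, we claim that
$$\Delta_W(t)\doteq\prod_{j=0}^{q-1}\mathcal T_{W\otimes\varepsilon^j}(t).\tag{3}$$

Use (F1) and the multiplicativity of torsion for the pair $(X,Z)$. The solid torus $Z$ contributes $\det(1-\Phi_W(b))^{-1}$. Splitting $W\otimes\mathbb C$ into eigenspaces of $h$ turns this into the denominators in (3).

The relative complex contributes the determinant of $B$ on $W[t^{\pm1}]\otimes_{\mathbb ZG}(\mathbb Z\hat G)^k$. Over $\mathbb C$, restricting $W$ to $G$ and inducing back to $\hat G$ gives $\bigoplus_jW\otimes\varepsilon^j$. So this determinant is the product of the numerators in (3). If it vanishes, both sides of (3) are zero. This proves the claim.

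### 4.2. Proof of Theorem 2

**(a)** For $1\ne c\in C$, the map $c-1$ is injective on $A$, hence bijective. So every element of $M\setminus A$ fixes exactly one point of $A$. This has two consequences:

- The element $w$ is conjugate into $C$. Its image in $C$ therefore has order $q$, and $q\mid m$.
- The character of $V$ vanishes outside $A$. Hence $V\otimes\psi\cong V\otimes\mathbb C$ for every character $\psi$ of $C$.

Extend $\rho$ to $\hat G$ by $h\mapsto w$, and pull back a faithful character $\psi$ of $C$ to $\hat G$. Its value $\xi$ on a meridian is a primitive $m$-th root of unity. Its value on $h$ has order $q$. Thus $\psi=\varepsilon\,\xi^{\deg}$, with $\varepsilon$ as in (3). It follows that
$$V\otimes\varepsilon^{-j}\cong V\otimes\xi^{j\deg}.$$
By (2), $\mathcal T_{V\otimes\varepsilon^{-j}}(t)=\mathcal T_V(\xi^jt)$.

Taking $j=q$ gives $\mathcal T_V(\xi^qt)=\mathcal T_V(t)$. So $\mathcal T_V(t)=g(t^{m/q})$ for a rational function $g$. Formula (3) now reads
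$$\Delta_V(t)\doteq\prod_{j=0}^{q-1}\mathcal T_V(\xi^jt)=\prod_{\omega^q=1}g(\omega t^{m/q}).$$

It remains to show that $\mathcal T_V\in\mathbb Z[t^{\pm1}]$. Put $\mathcal V=V\otimes\mathbb C[t^{\pm1}]$, and apply $\mathcal V\otimes_{\mathbb Z\hat G}-$ to
$$0\to C_*(\tilde Z)\to C_*(\tilde X)\to C_*(\tilde X,\tilde Z)\to0.$$
The sequence stays exact because its last term is free. The stabilizer of a component of $\tilde Z$ is $\langle b,h\rangle$. So the homology sequence contains
$$\operatorname{coker}\Phi_V(B)\longrightarrow\mathcal V_{\langle b,h\rangle}\longrightarrow\mathcal V_{\hat G},$$
where subscripts denote coinvariants.

The last term is zero, since already $\mathcal V_G=H_0(X)=0$. The middle term is the cokernel of $1-\Phi_V(b)$ on $\mathcal V^h$. Comparing orders, the denominator of $\mathcal T_V$ divides its numerator in $\mathbb C[t^{\pm1}]$.

Both have integer coefficients. The denominator has extreme coefficients $\pm1$, because $b$ acts invertibly on the lattice $V^h$. Hence the quotient lies in $\mathbb Z[t^{\pm1}]$.

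**(b)** The involution $\kappa^{m/2}$ fixes $u+\kappa^{m/2}u$ for each $u\in A$, so it acts as $-1$. Write
$$\rho(\gamma)=(c(\gamma),\kappa^{\deg\gamma}),$$
where $c:G\to A$ is a cocycle, and put $c_+=c+c\circ h_*$. The homomorphism $\gamma\mapsto(c_+(\gamma),\kappa^{\deg\gamma})$ is invariant under $h_*$. It therefore factors through the group of $\bar K$.

On the commutator subgroup, it induces a module map from the Alexander module of $\bar K$ to $A$, with $t$ acting on $A$ as $\kappa$. This map is zero, because $\Delta_{\bar K}$ annihilates the source and is invertible on the target. So the homomorphism factors through $\deg$.

Since $1-\kappa$ is invertible on $A$, there is $u\in A$ with $c_+(\gamma)=(1-\kappa^{\deg\gamma})u$ for all $\gamma$. The involution $w=(u,\kappa^{m/2})$ then satisfies
$$w\rho(\gamma)w^{-1}=\big((1-\kappa^{\deg\gamma})u-c(\gamma),\ \kappa^{\deg\gamma}\big)=\rho(h_*\gamma).$$

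**(c)** By (a) and (b), the factorization holds with $f(t)=\mathcal T_V(-t)$.

Suppose that $N$ is a power of $p$. The definition of $\mathcal T_W$ also makes sense over $\mathbb F_p$. As $p$ is odd, taking $h$-invariants is exact over $\mathbb F_p$ and commutes with reduction modulo $p$. So $\mathcal T$ commutes with reduction and is multiplicative in short exact sequences over $\mathbb F_p$.

The normal $p$-subgroup $A$ acts trivially on the composition factors of $V/pV$. The involution $w$ has each eigenvalue $\pm1$ with multiplicity $n$. Hence the factors are $n$ copies of the trivial representation $1$ and $n$ copies of $\psi=\varepsilon(-1)^{\deg}$. By (2),
$$f(t)\equiv\big(\mathcal T_1(-t)\,\mathcal T_\varepsilon(t)\big)^n\pmod p.$$

Now $\mathcal T_1$ is the torsion of $X/h$, computed from the solid torus $Z/h$ and the handles above. So $\mathcal T_1\doteq\Delta_{\bar K}/(1-t)$. By (3), $\mathcal T_1\mathcal T_\varepsilon\doteq\Delta_K/(1-t)$, and therefore $\mathcal T_\varepsilon\doteq\Delta_K/\Delta_{\bar K}$. Multiplying $f$ by a suitable $\pm t^k$ gives the stated congruence. ∎

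**Example.** For $K(5/27)$ and $G(6,7|-2)$, the computation in [HM1, §10] gives
$$\Delta_V=(1-t^6)(1-7t^6+9t^{12}-7t^{18}+t^{24}).$$
As Corollary 3 predicts, this equals $g(t^3)g(-t^3)$, with $g(t)=(1-t)(1+t-3t^2+t^3+t^4)$.

## 5. Torus knots

**Proposition 7.** *Let $p=2n+1$ be prime. Let $T_{k,l}$ be a torus knot with $k,l>0$, $k$ even and $p\mid l$. For any epimorphism onto $D_p$, there is a factorization $D\doteq f(t)f(-t)$ over $\mathbb Z$ if and only if $k\equiv2\pmod4$.*

*Proof.* The group is $\langle u,v\mid u^k=v^l\rangle$, with $\deg u=l$ and $\deg v=k$. The element $u$ maps to a reflection, and $v$ maps to a nontrivial rotation, which we may take to be $a$. Differentiating with respect to $u$ gives
$$\Delta_\zeta\doteq\frac{(1-t^{kl})^2}{(1-t^{2l})(1-\zeta t^k)(1-\zeta^{-1}t^k)},\qquad D\doteq\frac{(1-t^{kl})^{2n}(1-t^k)}{(1-t^{2l})^n(1-t^{pk})}.\tag{4}$$

If $k=2j$ with $j$ odd, take
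$$f=\frac{(1-t^{jl})^{2n}(1-t^j)}{(1-t^l)^n(1-t^{pj})}.$$
This is an integer polynomial, since $1-t^l$ and $1-t^{pj}$ divide $1-t^{jl}$ and $n+1\le2n$.

If $4\mid k$, the $pk$-th cyclotomic polynomial is irreducible and even in $t$. It therefore has even multiplicity in any product $f(t)f(-t)$ over $\mathbb Q$. But its multiplicity in $D$ is $2n-1$. ∎

Thus $T_{4,p}$ is a counterexample to Conjecture B for every odd prime $p$. It has period 2, and its quotient $T_{2,p}$ has determinant $p$.

## 6. Arbitrary knots

Throughout this section, $p,\zeta,F,d$ are as in Theorem 4. Put $\pi=\zeta-\zeta^{-1}$, so that $\pi^2=-d$.

### 6.1. Proof of (i) ⇒ (ii)

Let $\Gamma=\langle a,T\mid a^p=1,\ TaT^{-1}=a^{-1}\rangle$. An epimorphism $\rho:G\to D_p$ lifts to an epimorphism $G\to\Gamma$, which sends $\gamma$ to $a^iT^{\deg\gamma}$ when $\rho(\gamma)=a^ir^{\deg\gamma}$.

Let $\Lambda$ be the skew Laurent polynomial ring in $T$ over $\mathbb Q(\zeta)$, with $Te=\bar eT$. The element $s=T^2$ is central. The map $\Phi$ associated with $\tau_\zeta\circ\rho$ factors as
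$$\mathbb ZG\to\mathbb Z\Gamma\to\Lambda\to M_2(\mathbb C[t^{\pm1}]).$$
The middle map sends $a$ to $\zeta$. The last map, also written $\Phi$, sends $e\in\mathbb Q(\zeta)$ to $\operatorname{diag}(e,\bar e)$ and $T$ to $t\,\tau_\zeta(r)$. We identify $s$ with $t^2$.

Every element of $\Lambda$ has the form $\lambda=A_0+\pi A_1+(B_0+\pi B_1)T$ with $A_i,B_i\in F[s^{\pm1}]$. A direct computation gives
$$\det\Phi(\lambda)=A_0^2+dA_1^2-s(B_0^2+dB_1^2).\tag{5}$$

Let $J$ be the square Fox matrix of a Wirtinger presentation. The ring $\Lambda$ has a division algorithm, so row additions and row exchanges make $J$ triangular over $\Lambda$. These operations preserve $\det\Phi(J)$, since the blocks have size 2. If $\lambda$ is the product of the resulting diagonal entries, then $\Delta_\zeta\doteq\delta(t^2)$, where
$$(1-s)\,\delta(s)=\det\Phi(\lambda).$$

Modulo $1-\zeta$, the representation $\Phi$ of $G$ becomes $\gamma\mapsto(t\,\tau_\zeta(r))^{\deg\gamma}$. So $\det\Phi(J)$ reduces to $\Delta_K(t)\Delta_K(-t)$ up to a unit. This is nonzero in $\mathbb F_p[t^{\pm1}]$ because $\Delta_K(1)=\pm1$. Hence $\delta\ne0$, and $\delta$ is a Laurent polynomial by (F2).

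Now let $z$ be a root of $\delta$ of odd multiplicity. Condition (ii) is trivial for $z=1$, so assume $z\ne1$. Then $z$ has odd multiplicity in (5).

Divide $A_0,A_1,B_0,B_1$ by the largest common power of the minimal polynomial of $z$ over $F$. The multiplicity of $z$ in (5) stays odd, hence positive. Evaluating at $z$ gives a nontrivial zero of the form $\langle1,d,-z,-dz\rangle$ over $F(z)$.

If $\langle1,d\rangle$ is isotropic over $F(z)$, it represents every element. Otherwise its nonzero values form a group, namely the norms from $F(z,\sqrt{-d})$, and $z$ is a quotient of two of them. In both cases (ii) holds. ∎

**Proof of Corollary 5.** Each factor $\Delta_{\zeta^j}$ of $D$ equals $\Delta_\zeta$ for another epimorphism. So it suffices to treat $\delta(t^2)$.

A negative real $z$ cannot satisfy (ii), because then $F(z)\subset\mathbb R$ and $d>0$. Hence the negative roots of the real polynomial $\delta$ have even multiplicity. The roots of $\delta$ that are not positive therefore fall into pairs $w^2,\bar w^2$.

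Let $f$ have a factor $(t-w)(t-\bar w)$ for each such pair, and a factor $t-\sqrt z$ for each positive root $z$. Multiply it by the square root of the absolute value of the leading coefficient of $\delta$. Then $\delta(t^2)\doteq f(t)f(-t)$. ∎

### 6.2. A surgery lemma

Call $\lambda\in\mathbb Z\Gamma$ *Hermitian* if it is fixed by the involution induced by $\gamma\mapsto\gamma^{-1}$. The next lemma is an equivariant version of Levine's construction of knots with a given Alexander polynomial [Le].

**Lemma 8.** *Let $(K_0,\rho_0)$ be a knot with an epimorphism onto $D_p$, and let $\delta_0$ be its polynomial. Let $\lambda\in\mathbb Z\Gamma$ be Hermitian with augmentation $1$. Then there is a pair $(K,\rho)$ with $\delta=\delta_0\cdot\det\Phi(\lambda)$, up to a unit of $\mathbb C[s^{\pm1}]$.*

*Proof.* Since $\Gamma$ has no element of order 2, we can write
$$\lambda=1+\sum_{i=1}^k\nu_i(\gamma_i+\gamma_i^{-1}-2),\qquad\nu_i=\pm1.$$

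Let $H\subset S^3$ be a standard handlebody, viewed as a boundary connected sum of $k$ unknotted solid tori. Let $O\subset H$ be the connected sum of the untwisted Whitehead doubles of their cores, with clasp signs to be chosen below. For any signs, $O$ is unknotted in $S^3$. It bounds an immersed disc in $H$ with $k$ clasps.

Start with $H$ in a ball disjoint from $K_0$, and drag its handles across $K_0$ by an isotopy of $H$ in $S^3$. The group of $K_0$ is generated by meridians and maps onto $\Gamma$. So we can arrange that $H$ lies in the exterior $X_0$ of $K_0$, and that its $i$-th core, based on the disc, maps to $\gamma_i$. Let $Y$ be $X_0$ with an open tubular neighbourhood of $O$ removed.

In the $\Gamma$-cover of $X_0$, lift the disc and its boundary $\tilde O$. The $i$-th clasp gives one intersection of the lifted disc with $\gamma_i\tilde O$ and one with $\gamma_i^{-1}\tilde O$. The two have the same sign, and we choose the clasp so that this sign is $\nu_i$.

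Let $\tilde\mu$ be the meridian of $\tilde O$. In the $\Gamma$-cover of $Y$, the lift of the $+1$-framed longitude of $O$ is then homologous to $\lambda'\tilde\mu$, where
$$\lambda'-\sum_i\nu_i(\gamma_i+\gamma_i^{-1})\in\mathbb Z.$$
Projecting to $S^3\setminus O$ shows that $\lambda'$ has augmentation 1. Hence $\lambda'=\lambda$.

Since $O$ is unknotted, $+1$-surgery on $O$ turns $K_0$ into a knot $K$ in $S^3$. Let $X$ be its exterior. The epimorphism $\pi_1Y\to\Gamma$ kills the fundamental group of the torus around $O$, so it extends to $\pi_1X$. It sends a meridian of $K$ to an element of $T$-degree 1. It is therefore the lift of an epimorphism $\rho$ onto $D_p$.

Take homology with coefficients in $\mathcal V=\mathbb C[t^{\pm1}]^2$, twisted by $\Phi$. By excision, $H_2(X_0,Y)=\mathcal V$ and $H_1(X_0,Y)=0$. By (F2), $H_2(X_0)=0$. We get an exact sequence
$$0\to\mathcal V\to H_1(Y)\to H_1(X_0)\to0,$$
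in which $\mathcal V$ is carried by $\tilde\mu$. The surgery kills exactly the submodule $\mathcal V\,\Phi(\lambda)$ of $H_1(Y)$. So
$$0\to\operatorname{coker}\Phi(\lambda)\to H_1(X)\to H_1(X_0)\to0$$
is exact. Taking orders and applying (F2) proves the lemma. ∎

### 6.3. An arithmetic lemma

**Lemma 9.** *Suppose that $z\ne0,\pm1$ satisfies* (ii). *Then there is a Hermitian $\lambda\in\mathbb Z\Gamma$ with augmentation $1$ such that $\det\Phi(\lambda)$ has a simple zero at $s=z$.*

*Proof.* Let $\mathcal O=\mathbb Z[\zeta+\zeta^{-1}]$ be the ring of integers of $F$. It has a unique prime $\mathfrak p$ over $p$, with residue field $\mathbb F_p$. Write $F_{\mathfrak p}$ and $\mathcal O_{\mathfrak p}$ for the completions.

Put $v=s+2+s^{-1}=(T+T^{-1})^2$ and $v_0=z+2+z^{-1}$. Then $v_0\neq0,4$, and $dv/ds\ne0$ at $s=z$. For $b=(b_0,b_1,b_2,b_3)\in F[v]^4$, define
$$\lambda_b=b_0+(b_1+b_2\pi)(T+T^{-1})+b_3\pi(T^2-T^{-2})\in\Lambda.$$
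By (5), $\det\Phi(\lambda_b)$ equals
$$Q(b)=b_0^2-v(b_1^2+db_2^2)+d\,v(v-4)\,b_3^2.$$

*Step 1: reduction.* It suffices to find $b\in F[v]^4$ with the following two properties.

- **(A)** $Q(b)$ has a simple zero at $v_0$.
- **(B)** The coefficients of $b$ are $\mathfrak p$-integral, and $b_0(4)+2b_1(4)$ is a $\mathfrak p$-adic unit.

Indeed, after multiplying $b$ by an integer prime to $p$, we may assume that $b\in\mathcal O[v]^4$ and $b_0(4)+2b_1(4)\equiv1\pmod{\mathfrak p}$. Lift $\lambda_b$ to $\mathbb Z\Gamma$ by replacing $\zeta+\zeta^{-1}$ with $a+a^{-1}$, and $\pi$ with $a-a^{-1}$.

The elements $a+a^{-1}$ and $v$ are central and Hermitian. The skew-Hermitian element $a-a^{-1}$ anticommutes with the Hermitian element $T+T^{-1}$. It commutes with the skew-Hermitian element $T^2-T^{-2}$. So the lift is Hermitian.

Its augmentation is $1$ modulo $p$. The element $1+a+\dots+a^{p-1}$ is Hermitian, has augmentation $p$ and is killed by $\Phi$. Adding a multiple of it gives the required $\lambda$.

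*Step 2: a zero at $v_0$.* Let $Q_0$ be the nondegenerate quadratic form over $L=F(v_0)$ obtained from $Q$ by setting $v=v_0$. We claim that $Q_0$ is isotropic.

Modulo squares, its determinant is $e=v_0(v_0-4)=(z-z^{-1})^2$, and $L(\sqrt e)=F(z)$. Since $v_0=z(1+z^{-1})^2$, over $F(z)$ we have $Q_0\cong\langle1,-z,-dz,d\rangle$. This form is isotropic by (ii), which proves the claim if $F(z)=L$.

Otherwise we use the following standard fact [La, Ch. VII, §3]: an anisotropic form over $L$ that becomes isotropic over $L(\sqrt e)$ has an orthogonal summand $c\langle1,-e\rangle$. If $Q_0$ were anisotropic, the complementary binary summand would have determinant $-1$. It would then be hyperbolic, a contradiction.

*Step 3: a $\mathfrak p$-adic solution.* Let $R\in F[v]$ be the minimal polynomial of $v_0$. Let $\theta$ run through its roots in an algebraic closure of $F_{\mathfrak p}$, and put
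$$R_1=\prod_{|\theta-4|<1}(v-\theta),\qquad R_2=\prod_{|\theta-4|\ge1}\Big(1+\frac{v-4}{4-\theta}\Big).$$
Both lie in $\mathcal O_{\mathfrak p}[v]$. Their product is a nonzero constant times $R$, and $R_2(4)=1$.

There is $u\in\mathcal O_{\mathfrak p}[v]$ with $u^2\equiv v\pmod{R_1}$ and $u(4)\equiv2\pmod{\mathfrak p}$. If $R_1=1$, take $u=2$. Otherwise apply Hensel's lemma in the complete local ring $\mathcal O_{\mathfrak p}[v]/(R_1)$, whose maximal ideal is $(\mathfrak p,v-4)$. This uses that $p$ is odd.

The vector $b'=(uR_2,R_2,0,0)$ satisfies (B), since $b_0'(4)+2b_1'(4)\equiv4$. Moreover, $Q(b')=R_2^2(u^2-v)$ is divisible by $R$.

*Step 4: approximation.* Write $b'=c'+Rg'$ with $c',g'\in F_{\mathfrak p}[v]^4$ and $\deg c'<\deg R$. Then $c'$ is a zero of $Q_0$ over $F_{\mathfrak p}[v]/(R)$. This ring is a product of local fields, and it contains $L$ as a dense subring.

By Step 2 there are coordinates over $L$ in which $Q_0=X_1X_2-Q_1(X_3,X_4)$, with $Q_1$ nondegenerate. Over each local field, the zeros with $X_1\ne0$ are dense among all zeros:

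- If $X_1=X_2=0$, perturb $X_1$.
- If $X_1=0\neq X_2$, perturb $(X_3,X_4)$ so that $Q_1\neq0$, and solve for $X_1$.

The zeros with $X_1\neq0$ are freely parametrized by $X_1,X_3,X_4$. Approximating these coordinates by elements of $L$ shows that $c'$ is a limit of nontrivial zeros of $Q_0$ in $L^4$.

We can therefore choose $c,g\in F[v]^4$ coefficientwise close to $c',g'$, with $c(v_0)\ne0$ and $Q(c)(v_0)=0$. Condition (B) is open, so $b=c+Rg$ satisfies it. Also $Q(b)$ vanishes at $v_0$, and its derivative there is
$$\frac{dQ(c)}{dv}(v_0)+2\,\frac{dR}{dv}(v_0)\,\langle c(v_0),g(v_0)\rangle,$$
where $\langle\ ,\ \rangle$ is the bilinear form of $Q_0$.

This form is nondegenerate, $c(v_0)\ne0$, and $v_0$ is a simple root of $R$. So an arbitrarily small change in the constant term of one entry of $g$ makes the derivative nonzero. Then (A) and (B) both hold. ∎

### 6.4. Proof of (ii) ⇒ (i)

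Let $K_0=T_{2,p}$, with polynomial $\delta_0$. If $z$ has odd multiplicity in $\delta_0$, we are done. By (4), this includes the case $z=1$. The value $z=-1$ does not satisfy (ii).

In the remaining case, $z\ne\pm1$ has even multiplicity, possibly zero, in $\delta_0$. Choose $\lambda$ by Lemma 9 and apply Lemma 8. For the resulting knot, the multiplicity of $z$ is larger by exactly one, so it is odd. This completes the proof of Theorem 4. ∎

## References

[BF] H. U. Boden and S. Friedl, *Metabelian SL(n,ℂ) representations of knot groups IV: twisted Alexander polynomials*, Math. Proc. Cambridge Philos. Soc. 156 (2014), 81–97; arXiv:1209.4244.

[HLN] J. A. Hillman, C. Livingston and S. Naik, *Twisted Alexander polynomials of periodic knots*, Algebr. Geom. Topol. 6 (2006), 145–169.

[HM1] M. Hirasawa and K. Murasugi, *Twisted Alexander polynomials of 2-bridge knots associated to metacyclic representations*, arXiv:0903.0147.

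[HM2] M. Hirasawa and K. Murasugi, *Twisted Alexander polynomials of 2-bridge knots associated to dihedral representations*, J. Knot Theory Ramifications 27 (2018), 1850015.

[HS] J. Hoste and P. D. Shanahan, *Twisted Alexander polynomials of 2-bridge knots*, J. Knot Theory Ramifications 22 (2013); arXiv:1206.1894.

[Ki] T. Kitano, *Twisted Alexander polynomial and Reidemeister torsion*, Pacific J. Math. 174 (1996), 431–442.

[KL] P. Kirk and C. Livingston, *Twisted Alexander invariants, Reidemeister torsion, and Casson–Gordon invariants*, Topology 38 (1999), 635–661.

[La] T. Y. Lam, *Introduction to Quadratic Forms over Fields*, Graduate Studies in Mathematics 67, Amer. Math. Soc., 2005.

[Le] J. Levine, *A characterization of knot polynomials*, Topology 4 (1965), 135–141.

[Mu] K. Murasugi, *On periodic knots*, Comment. Math. Helv. 46 (1971), 162–174.

[Wa] M. Wada, *Twisted Alexander polynomial for finitely presentable groups*, Topology 33 (1994), 241–256.
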